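# THE RETURN MAPPING OF LIÉNARD EQUATIONS IN THE LARGE: A BOUND ON LIMIT CYCLES POLYNOMIAL IN THE COEFFICIENTS

Claude

*Autonomous unpublished manuscript*

## INTRODUCTION

Complex analysis bounds the number of fixed points of a return mapping once two things are known: a complex domain to which the mapping extends, and a lower bound for its distance to the identity. For the Liénard equations

$$\dot x=y-F(x),\qquad \dot y=-x,\qquad F(x)=a_1x+\dots+a_nx^n,\tag{0.1}$$

Françoise [5] obtained both near the origin, from the Bautin ideal and the Bernstein classes of [6]. The question behind that work is Smale's version [16] of Hilbert's 16th problem, which concerns all the limit cycles of (0.1).

The maximal number of limit cycles is known for $n\le5$ ([12], [10], [14]). In higher degree, equations with large coefficients have more cycles than was conjectured in [12] (see [4], [3]). The recent preprint [13] proves that a bound depending only on the degree exists, but gives no way to compute it.

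The explicit global estimates for arbitrary degree are very large. For $F$ monic of odd degree with $|a_j|\le H$, Ilyashenko and Panov [7] obtained the bound $\exp(\exp H^{14n})$. For even degree, Kolutsky [9] obtained a bound of similar type when the origin is a strong focus. It depends on the radius from [2] beyond which the large cycles lie, and it blows up when the focus becomes weak or turns into a node.

We show that the dependence on the coefficients is polynomial. Put $K=\sum|a_j|R^{j-1}$. For every real $F$, the number of limit cycles in the strip $|x|\le R$, counted with multiplicity, is at most

$$\big(2^n(1+K)\big)^{Cn^6},\tag{0.2}$$

where $C$ is a computable absolute constant (Theorem III.1). Nothing is assumed about the degree, the singular point or the distance to a center. It follows that the total number of limit cycles is at most

$$(nH)^{Cn^7}\tag{0.3}$$

for the class of [7], and also in every degree for integer coefficients bounded by $H$ (Theorem III.3). We do not obtain an explicit bound depending on $n$ alone.

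The count uses the growth-and-zeros method of [8], as in [7], together with the Bautin ideal of [5]. The new ingredient is the domain. Gronwall's inequality gives a neighborhood of the real axis whose hyperbolic length is exponential in a power of $K$. We construct a many-sheeted one whose length is linear in $\log K$.

Two facts make this possible. First, with $x^2/2$ as time, (0.1) is the chordal Loewner equation (see for instance [11]), so that Koebe's theorems apply to its transition mappings. Second, where the contraction is exponentially strong, the mapping becomes univalent on large discs in a logarithmic coordinate. Here we follow complex paths along which the slow curve attracts, a device from singular perturbation theory (cf. [1]).

## I- CONTINUATION OF THE QUARTER MAPPINGS

A homothety reduces (0.2) to $R=1$. Let $F\ne0$ and put

$$M=C_0^n(1+K),\qquad L=\log M,\qquad \rho=M^{-5},$$

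where $C_0$ is a large absolute constant. Then $|F|,|F'|\le M$ for complex $|x|\le3$.

The letters $c,C$ denote positive absolute constants, and $\nu$ denotes a power $M^C$. All three may change from one occurrence to the next. When $\nu$ occurs in a hypothesis, its exponent in the conclusion may be larger. We write $\asymp$ for equality up to absolute factors, and we fix a small absolute constant $\eta>0$.

In the region $x>0$, $y>F(x)$, put

$$t=-x^2/2,\qquad v=y-F(x),\qquad \lambda(t)=-F'(x)/x.$$

The orbits satisfy

$$\frac{dy}{dt}=\frac1v,\qquad \frac{dv}{dt}=\frac1v-\lambda(t).\tag{1.1}$$

Two solutions $v,w$ satisfy

$$(v-w)'=-\frac{v-w}{vw}.\tag{1.2}$$

In particular, the transition from one time to another has derivative $\exp(-\int v^{-2}dt)$.

For $s<0$, let $v_s$ be the solution which vanishes at the *turning time* $s$ and is positive on $(s,0)$. The *quarter mapping* is $A(s)=v_s(0)$. It vanishes if the orbit tends to the origin. By (1.2), $A$ is continuous and non-increasing, and it is strictly decreasing where it is positive. We study it on the interval

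$$S=\{s\in[-\tfrac12,0):A(s)\ge\rho\}.$$

Since $|dv/dx|\le1+M$ wherever $v\ge x$, we have

$$v|_{x'}\le v|_x+2Mx\qquad(0\le x'\le x\le1).\tag{1.3}$$

Put $x_*=\rho/(8M)$ and $t_*=-x_*^2/2$. For $s\in S$, (1.3) gives $s\le16t_*$, and $v_s\ge3\rho/4$ on $[t_*,0]$. As $y$ increases with $t$, we also have $v_s\ge v_s(t_*)/2$ there. On $[-\frac12,t_*]$ we have $|\lambda|\le\nu$, so $(v^2)'\ge1$ whenever $v\le1/\nu$. Hence

$$1/\nu\le v_s(t)\le\nu\qquad(s\in S,\ \ s+1/\nu\le t\le0).\tag{1.4}$$

**Definition I.1**

Consider a mapping which sends a parameter of a solution of (1.1) to its value at a given time, possibly read in another coordinate. A disc with real center is *good* if the mapping extends univalently to it, by continuation of the solutions along paths with the following properties:

- The paths depend continuously on the point of the disc, have length at most $C$, and reduce to the real path at the center.
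- They consist of pieces of $[-\frac12,0]$ and of segments on which $1/\nu\le|x|\le2$.
- On them $1/\nu\le|v|\le\nu$. On a segment issued from a turning time $s$, the lower bound is replaced by $|t-s|^{1/2}/\nu$.

The mapping has *length* at most $\Lambda$ on an interval if there are good discs $D(z,r(z))$ with $\int dz/r(z)\le\Lambda$.

We use the following consequences of Koebe's theorems [15]. If $\phi$ has good radius $r_1$ at $z$ and $\psi$ has good radius $r_2$ at $\phi(z)$, then $\psi\circ\phi$ has good radius $c\min(r_1,r_2/|\phi'(z)|)$, and $\phi^{-1}$ has good radius $r_1|\phi'(z)|/4$. Thus, up to absolute factors, lengths add under composition and are preserved by inversion. After shrinking a good disc by an absolute factor, $|\phi'|$ varies on it by a factor at most 2. Conversely, if $|\phi'|\le C|\phi'(z)|$ on $D(z,r)$ and $\phi'(z)\ne0$, then $\phi$ is univalent on $D(z,cr)$.

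**Lemma I.2**

*Let $v$ be a solution on $[t_1,t_2]\subset[-\frac12,0]$ with $1/\nu\le v\le\nu$. Let $g$ be the transition from $t_1$ to $t_2$, and let $z=v(t_1)$. Then both*

$$\tfrac12\min v\qquad\text{and}\qquad c\,\frac{g(z)-v_{t_1}(t_2)}{g'(z)}$$

*are good radii for $g$ at $z$.*

**Proof.**

We keep $t$ real, so univalence follows from uniqueness of solutions. If $\operatorname{Re}w>0$, then $|v-w|$ does not increase, by (1.2). This gives the first radius.

Now solve (1.1) backwards from $t_2$. For a non-real solution $w$, the quantity $|\operatorname{Im}w|$ increases. A real solution which starts above $v_{t_1}(t_2)$ stays above $v_{t_1}$. So for every $t\in[t_1,t_2]$ the backward transition $g_t$ is univalent and zero-free on the disc of center $g(z)$ and radius $Q=g(z)-v_{t_1}(t_2)$. Koebe's theorems give $Q|g_t'|\le4v(t)$ at the center, and then $|g_t-v(t)|\le v(t)/2$ on the disc of radius $cQ$. Inverting $g_{t_1}$ gives the second radius. ∎

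Let $d(t)$ be the distance from $t$ to the set formed by $0$ and the points $-x_i^2/2$, where $x_i$ runs over the complex roots of $F'$. This set has at most $n$ points. We have $|x|^2\ge2d$. We also have $|x||x-x_i|\ge2d/3$, as is seen by separating the cases $|x_i|\le2|x|$ and $|x_i|>2|x|$. Therefore $|\lambda'/\lambda|\le2n/d$. Put $h=\eta d/n$. On $D(t,4h(t))$,

$$\lambda=\lambda(t)(1+O(\eta)),\qquad \lambda'=O(\eta)\lambda(t)/h(t).\tag{1.5}$$

Call $t\in[-\frac12,t_*]$ *stiff* if $\lambda>0$ and $\lambda^2h\ge1$. The stiff set is closed and is defined by at most $n+1$ polynomial inequalities in $x$ of degree at most $4n$. It therefore has $O(n^2)$ components.

Put $E=C_1L$, where the large constant $C_1$ is chosen below. To each component $[\alpha,\beta]$ with $\int_\alpha^\beta\lambda^2dt\ge E$ we attach the *ramp* $[\alpha,\beta']$ defined by $\int_{\beta'}^\beta\lambda^2dt=E$. Let $\mathcal R$ be the union of the ramps, and let $\lambda_+=\max(\lambda,0)$. Then

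$$\int_{-1/2}^{t_*}\min(1/h,\nu)\,dt\le Cn^2L,\qquad \int_{[-1/2,t_*]\setminus\mathcal R}\lambda_+^2\,dt\le Cn^2L.\tag{1.6}$$

The first estimate follows from the definition of $d$. For the second, $\lambda_+^2\le\min(1/h,\nu)$ outside the stiff set, and each stiff component contributes at most $E$.

Let $k(t)$ be the largest $k\le\eta|t|$ such that $k\max_{D(t,4k)}|\lambda|^2\le\eta$. On $[-\frac12,t_*]$ it satisfies $k\ge1/\nu$ and $k\ge c\min(h,\lambda^{-2})$. Put

$$b_0=k\ \text{ where }\lambda\ge0,\qquad b_0=\max(k,h)\ \text{ where }\lambda<0.$$

The function $k$ is 1-Lipschitz, by inclusion of discs. So is $b_0$, since $h$ vanishes at the zeros of $\lambda$. By (1.6),

$$\int_{[-1/2,t_*]\setminus\mathcal R}dt/b_0\le Cn^2L.\tag{1.7}$$

**Lemma I.3**

*Let $s\in S$ and $1/\nu\le b\le b_0(s)$. The mapping $s'\mapsto v_{s'}(s+b)$ has good radius $cb$ at $s$, and the modulus of its derivative lies between $1/\nu$ and $\nu$.*

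**Proof.**

Equation (1.1) is invariant under $(t,v,\lambda)\mapsto(\mu^2t,\mu v,\lambda/\mu)$. At a turning time it is regular in the form $dt/dv=v/(1-\lambda v)$.

Suppose first that $b\le k(s)$, or that $b\le h(s)$, $\lambda(s)<0$ and $\lambda(s)^2b\le2$. Rescale so that $b=1$. On $D(s,4)$, the function $\lambda$ is then within $O(\sqrt\eta)$ of a constant $\lambda_0\in[-2,0]$. For $\lambda=\lambda_0$ the solution depends only on $t-s'$, and its derivative $1/v-\lambda_0$ at $t-s'=1$ is $\asymp1$. Continuous dependence and Cauchy's inequality give the assertion.

In the remaining case rescale so that $\lambda(s)=-1$. Then $2\le b\le h(s)$. By the same comparison, for $|s'-s|\le\eta b$ the value $u(s')=v_{s'}(s'+1)$ is within $O(\eta)$ of a positive constant, and $u'=O(\eta)$. Continue along the segment from $s'+1$ to $s+b$. On it $v$ stays in the sector $|\arg v|\le\pi/4$, and $\operatorname{Re}v$ grows at rate at least $\frac12$. So $\int|v|^{-2}|dt|\le C$, and the derivative

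$$\big(u'-1/u+\lambda(s'+1)\big)\exp\Big(-\int v^{-2}dt\Big)$$

has modulus $\asymp1$. ∎

Take $b=1/\nu$ and compose with the first radius of Lemma I.2. This yields:

$$s\mapsto v_s(e)\ \text{ has good radius }1/\nu\qquad(s\in S,\ \ s+1/\nu\le e\le0).\tag{1.8}$$

For $s\in S\setminus\mathcal R$, the *landing time* of $v_s$ is the first $t>s$ in $\mathcal R$ at which $\lambda v_s\le9/8$. Let $e(s)$ be the left end of the ramp which contains it, and put $e(s)=t_*$ if there is no landing. Since the solutions are ordered, $e$ is monotone on each component of $S\setminus\mathcal R$. So $S\setminus\mathcal R$ is a union of $O(n^4)$ intervals on which $e$ is constant.

**Lemma I.4**

*Let $I\subset S\setminus\mathcal R$ be an interval on which $e$ is constant and $e-s\ge1/\nu$. Then $V(s)=v_s(e)$ has length at most $Cn^2L$ on $I$.*

**Proof.**

Put $b=\min(b_0(s),(e-s)/2)$. By (1.7), $\int_Ids/b\le Cn^2L$. Put $\sigma=s+cb$, with $c$ so small that the derivative in Lemma I.3 varies by a factor at most 2 on $[s,\sigma]$. Let $Q(s)=V(s)-V(\sigma)$.

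Apply Lemma I.3 up to time $s+b$, and then the second radius of Lemma I.2. As $V(s)-V(s+b)\ge Q$, the mapping $V$ has good radius $c\min(b,Q/|V'(s)|)$. It remains to integrate $|V'|/Q$.

The factor $\exp(-\int v^{-2}dt)$ increases with $v$. Hence $|V'(\sigma)|\le2|V'(s')|$ for $s\le s'\le\sigma$, and so $|V'(\sigma)|\le CQ/b$. Since $\sigma$ is Lipschitz in $s$, almost everywhere

$$\frac{|V'(s)|}{Q}=-\frac{Q'}{Q}+\frac{|V'(\sigma)|\sigma'}{Q}\le-\frac{Q'}{Q}+\frac Cb.$$

As $Q\le\nu$, it is enough to prove that $\log(1/Q)\le Cn^2L$ on $I$. By (1.8) and Lemma I.3,

$$Q\ge\frac{|V'(s)|}{\nu}\ge\frac1\nu\exp\Big(-\int_{s+b}^ev_s^{-2}dt\Big).$$

On the ramps before $e$ we have $\lambda v_s>9/8$, so $v_s^{-2}\le-8(\log v_s)'$. Elsewhere (1.1) gives $v_s^{-2}\le2(\log v_s)'+\lambda_+^2$. There are $O(n^2)$ intervals of either kind, and $|\log v_s|\le CL$ by (1.4). With (1.6), the integral is at most $Cn^2L$. ∎

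Consider now a stiff component $[\alpha,\beta]$ which carries a ramp. On the discs (1.5) centered in it, $q=\lambda v$ satisfies

$$q'=\lambda^2\Big(\frac1q-1+O(\eta)q\Big),\qquad \frac{(q-\tilde q)'}{q-\tilde q}=-\lambda^2\Big(\frac1{q\tilde q}+O(\eta)\Big),\tag{1.9}$$

where $\tilde q$ corresponds to a second solution. Call a path in these discs *forward* if its direction makes an angle at most $1/10$ with the positive axis. Along a forward path, the discs $|q-1|\le1/4$ and $|q-1|\le1/100$ are invariant. Two solutions in the larger disc satisfy

$$|q-\tilde q|\le\exp\Big(-c\int|\lambda^2dt|\Big).\tag{1.10}$$

Let $w$ be the real solution with $w(\alpha)=1/\lambda(\alpha)$.

**Lemma I.5**

*Let $\tau\in[\alpha,\beta]$ and $b=\min(h(\tau),\tau-\alpha,\beta-\tau)$. Assume that $b\ge1/\nu$ and $\int_\tau^\beta\lambda^2dt\ge E/2$. For $\tau'\in D(\tau,\eta b)$, let $v(\cdot\,;\tau')$ be the solution with $q(\tau')=\kappa(\tau')$, where $\kappa$ is holomorphic and*

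$$1/10\le|\kappa-1|\le1/4,\qquad \kappa'=O(\eta)\lambda(\tau)^2.$$

*Assume that $v(\cdot\,;\tau)=v_s$ for some $s\in S$. Then*

$$\theta(\tau')=\log\big(\pm(v(0;\tau')-w(0))\big)$$

*has good radius $cb$ at $\tau$, and $|\theta(\tau)|\le\nu$. The sign is chosen so that $\theta(\tau)$ is real.*

**Proof.**

Continue $w$ along the forward broken line $\alpha,\ \tau-b,\ \tau',\ \tau+b,\ \beta$. On it $|\lambda w-1|\le1/100$. By homotopy, the final value is the real number $w(\beta)$. Continue $v$ along the same line from $\tau'$.

At time $\tau'$ we have $|v-w|\asymp1/\lambda(\tau)$ and

$$\partial_{\tau'}v=(\kappa/\lambda)'-(1/v-\lambda)=\lambda\,(1-1/\kappa+O(\eta)).$$

So the quotient $\partial_{\tau'}v/(v-w)$ has modulus $\asymp\lambda(\tau)^2$ there. By (1.2), along the path this quotient is multiplied by

$$\exp\int\frac{v-w}{v^2w}\,dt.$$

The integral is bounded by $C\int|q-\lambda w||\lambda^2dt|$, which is at most $C$ by (1.10).

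Since $\lambda\ge1$ on the stiff set, (1.10) also shows that $v(\beta;\tau')$ and $w(\beta)$ lie within $Ce^{-cE}$ of $v_s(\beta)$. By Lemma I.2, the transition from $\beta$ to $0$ has a good radius $1/\nu$ at $v_s(\beta)$, with an exponent independent of $C_1$. Choose $C_1$ so large that $Ce^{-cE}$ is a small fraction of this radius. The last transition then changes the quotient by a bounded factor, and $|\theta'|\asymp\lambda(\tau)^2$ on the whole disc. Finally, $|\theta(\tau)|\le\nu$ follows from (1.2). ∎

By a *coordinate* on an interval of values of $y$ we mean $\ell=y$ or $\ell=\log|y-\gamma|$ with $\gamma$ real, subject to $|\ell|\le\nu$ on the interval.

**Proposition I.6**

*The interval $S$ is a union of $O(n^4)$ intervals, on each of which $\ell\circ A$ has length at most $Cn^2L$ for some coordinate $\ell$.*

**Proof.**

*(a) Turning time on a ramp.* Let $s\in S\cap[\alpha,\beta']$. Put

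$$\tau=s+\lambda(s)^{-2},\qquad \tau'=s'+\lambda(s)^{-2},\qquad \kappa(\tau')=\lambda(\tau')v_{s'}(\tau').$$

For $\lambda=1$ the solution satisfies $-v-\log(1-v)=t-s'$, so it equals $0.84\ldots$ after unit time. By (1.5), $\kappa$ is within $O(\eta)$ of this number for $|s'-s|\le h(s)$. Cauchy's inequality gives the required bound on $\kappa'$. Lemma I.5 applies, with

$$b\ge c\min\big(h(s),\ s-\alpha+1/\nu,\ \beta-s\big).$$

On the ramp, $h\ge1/\nu$ and $\beta-s\ge1/\nu$. So $\int ds/b\le Cn^2L$ by (1.6), and we take $\ell=\log|y-w(0)|$.

*(b) Turning time just before a ramp.* By (1.8), $A$ has length at most 1 on an interval of size $1/\nu$ to the left of each ramp. We take $\ell=y$.

The rest of $S$ consists of $O(n^4)$ intervals to which Lemma I.4 applies. It is therefore enough to estimate the length of the transition from $z=V(s)\in[1/\nu,\nu]$ to $\ell$. There are three cases, and each interval is cut in at most two.

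*(c) No landing.* Here $e=t_*$, and Lemma I.2 gives the good radius $z/4$. With $\ell=y$, the length is at most $CL$.

*(d) $e=\alpha$ and $\lambda(\alpha)z\le2$.* On $[\alpha,\beta]$ the real solution satisfies $\min(q(\alpha),\frac12)\le q\le2$. Take a complex initial value within $z/8$ of $z$, and keep $t$ real. By (1.9), $|q-\tilde q|$ decreases at least like $\exp(-c\int\lambda^2dt)$ and stays below $q/2$. At time $\beta$ the complex solution is within $e^{-cE}$ of the real one. It continues to $t=0$ as in Lemma I.5. So $z/8$ is a good radius, and with $\ell=y$ the length is at most $CL$.

*(e) $e=\alpha$ and $\lambda(\alpha)z>2$.* By (1.9), the level $q=9/8$ is crossed transversally and only downwards. So the landing time $\tau$ is a continuous increasing function of $z$, with values in $[\alpha+1/\nu,\beta']$. Apply Lemma I.5 with $\kappa=9/8$. Since $\int d\tau/b\le Cn^2L$, it suffices to show that $\tau\mapsto z$ also has good radius $cb$.

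Rescale so that $\lambda(\tau)=1$, and solve backwards along the segment from $\tau'$ to $\tau-b$. The solution stays in $\operatorname{Re}v\ge1.1$, where $\operatorname{Re}v$ grows at rate at least $1/20$. Thus $\int|v|^{-2}|dt|\le C$, and $\zeta(\tau')=v(\tau-b;\tau')$ satisfies $|\zeta'|\asymp1$. Moreover

$$\zeta(\tau)-v_\alpha(\tau-b)\ge\zeta(\tau)-w(\tau-b)\ge b/20.$$

By Lemma I.2, the backward transition from $\tau-b$ to $\alpha$ has good radius $cb$ at $\zeta(\tau)$. Composing it with $\zeta$ proves the claim. ∎

## II- ESTIMATES OF THE DISPLACEMENT FUNCTION

Reversing $y$ and time replaces $F$ by $-F$, so we assume $a_1\ge0$. Put

$$\epsilon=\sum_{j\ \mathrm{odd}}|a_j|.$$

If $\epsilon=0$, the equation is reversible and has no limit cycle. We assume $\epsilon>0$.

Let $B$ be the quarter mapping of $-F$, and put $P=B\circ A^{-1}$ on $(0,A(-\frac12)]$. When $P(y)>0$, the orbit of $(0,y)$ returns to the axis at $(0,-P(y))$. Let $\check P$ be the same mapping for $\check F(x)=F(-x)$. It describes the return in negative time through $x<0$. Put

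$$\delta=P-\check P.$$

The limit cycles in $|x|\le1$ correspond, with their multiplicities, to the isolated zeros of $\delta$ at which $P>0$. Let $Y$ be the set where both mappings are defined and $y,P(y),\check P(y)\ge\rho$. It is empty or a compact interval $[y_0,y_1]$.

We say that a function *extends with length $\Lambda$* in a coordinate $\ell$ if it extends holomorphically to discs $D(\ell,r(\ell))$ with $\int d\ell/r\le\Lambda$. Univalence is not required here.

**Lemma II.1**

*For $i=1,2$, let $u_i$ be a function on an interval $J$ which extends with length $\Lambda_i$ in a coordinate $\ell_i$. Then $J$ splits into two intervals, on each of which both functions extend with length $C(\Lambda_1+\Lambda_2+L)$ in one and the same coordinate. Upper bounds for the moduli of the extensions are preserved.*

**Proof.**

Let $\gamma_i$ be the center of $\ell_i$, with $\gamma_i=\infty$ for $\ell_i=y$. We may assume $\gamma_1\ne\gamma_2$. On the part of $J$ which is nearer to $\gamma_1$ we use $\ell_1$, and symmetrically on the other part.

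After affine changes, $\ell_1=p$ ranges over an interval of size at most $\nu$, and $\ell_2=\chi(p)$ is one of

$$e^p,\qquad \log(1+e^p),\qquad \log(1-e^p)\ \text{ with }e^p\le\tfrac12.$$

Let $r_2$ be the radius available for $u_2$.

In the last two cases, suppose $p\ge-2$. Then $|\chi'(p)|\ge c$, and $|\chi'|\le C$ on $D(p,c(1+|p|))$. So $u_2$ has radius $c\min(r_2,1+|p|)$ in $p$. This part contributes at most $C(\Lambda_2+L)$.

In all other situations, $|\chi|$ and $|\chi'|$ at $p'$ lie between $\frac12|e^{p'}|$ and $2|e^{p'}|$ for $\operatorname{Re}p'\le p+1$. Where $r_2\le10e^p$ we obtain the radius $cr_2e^{-p}$, which contributes at most $C\Lambda_2$. If $r_2>10e^{p^*}$ at some $p^*$, then $u_2$ extends to the half-plane $\operatorname{Re}p<p^*+1$. It then has radius $1+p^*-p$ at every $p\le p^*$, and all these points together contribute at most $CL$. ∎

**Proposition II.2**

*The interval $Y$ is a union of $O(n^4)$ intervals with coordinates, in which $\delta$ extends with total length at most $Cn^6L$. The function $\delta$ also extends to the disc of radius $e^{-\nu}$ around each $y\in Y$. On all these discs*

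$$|\delta|\le U,\qquad U=\epsilon e^{\nu}.\tag{2.1}$$

**Proof.**

Apply Proposition I.6 to $F$ and to $-F$, and take the smaller of the two discs at each $s$. On it $\ell\circ A$ is univalent and $B$ is holomorphic. Inverting $\ell\circ A$, we find that $P$ extends with total length $Cn^6L$ and with $|P|\le\nu$. The discs of radius $e^{-\nu}$ come from (1.8) and from $|A'|\ge e^{-\nu}$.

The time of (0.1) is $\int dx/v$. By Definition I.1, each value of the extension of $P$ is therefore reached along a path of complex time of length at most $\nu$. The orbit stays in $|x|\le2$, $|y|\le\nu$, and it ends on $x=0$ with $|\dot x|\ge1/\nu$.

Suppose $\epsilon\le e^{-\nu}$ for a sufficiently large $\nu$. For $|x|\le3$, the fields of $F$ and $\check F$ differ by at most $M\epsilon$ and have Lipschitz constant at most $2M$. Solve the equation of $\check F$ from the same point along the same time path. By Gronwall's inequality the endpoints differ by at most $\epsilon e^\nu$. By transversality, a correction of that size brings the new endpoint to $x=0$. The result is holomorphic in the initial point, because nearby paths give the same value. At the center of the disc it is the germ of $-\check P$. So $\check P$ extends to the discs of $P$, and (2.1) holds.

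If $\epsilon>e^{-\nu}$, extend $\check P$ in the same way as $P$. Apply Lemma II.1 on the common refinement of the two partitions. Then $|\delta|\le\nu$, which implies (2.1). ∎

The next lemma gives a lower bound with the same factor $\epsilon$. Its first case uses a trapping disc, as in [9]. Its second case is a quantitative form of the fact, proved in [5], that the odd coefficients of $F$ generate the Bautin ideal.

**Lemma II.3**

*At most $CnL$ limit cycles in the strip, counted with multiplicity, correspond to points outside $Y$. If $Y$ is not empty, then $\max|\delta|\ge\epsilon e^{-\nu}$ on the disc $D(y_0,e^{-\nu})$.*

**Proof.**

*First case: $a_1\ge M^{-2}$.* For $|x|\le2\rho$, the time derivative of $x^2+y^2$ is at most $-a_1x^2$. The discs centered at the origin of radius at most $2\rho$ are thus positively invariant and meet no cycle. So every cycle in the strip corresponds to a point of $Y$.

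One of $\check P(y_0),y_0,P(y_0)$ equals $\rho$. The orbit visits the corresponding points in this order, so $P(y_0)=\rho$. If $\check P(y_0)\ge2\rho$, then $|\delta(y_0)|\ge\rho$. Otherwise the orbit makes a full turn in the annulus of radii $\rho$ and $2\rho$, and

$$\check P(y_0)^2-P(y_0)^2\ge a_1\int|x||dy|\ge a_1\pi\rho^2.$$

In both situations $|\delta(y_0)|\ge M^{-7}$. This suffices, since $\epsilon\le M$.

*Second case: $a_1<M^{-2}$.* For a complex polynomial $G=\sum p_jx^j$ put $\|G\|=\sum2^j|p_j|$. For $\|G\|<c$, the half return $\Pi(G)$ of the point $y=1$ is bounded and holomorphic in $G$. The difference $\Pi(G)-\Pi(\check G)$ vanishes for even $G$. Linearization at $G=0$ and Cauchy's inequalities give

$$\Pi(G)-\Pi(\check G)=-\sum_{j\ \mathrm{odd}}\omega_jp_j+O(\|G\|\,\|G_{\rm odd}\|),\qquad \omega_j=2\int_0^\pi\sin^{j+1}\varphi\,d\varphi\ge\frac1n.\tag{2.2}$$

We have $P(y)=y\,\Pi(G_y)$ with $G_y(x)=F(yx)/y$, and $\|G_y\|\le3M^{-2}$ for $|y|\le8\rho$. Hence $|\delta|\le\epsilon$ on this disc.

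On the circle $|y|=\rho$, the number $N=\|(G_y)_{\rm odd}\|$ is constant and at least $\epsilon\rho^n$. By Cauchy's inequality, the maximum on this circle of the sum in (2.2) is at least $N/(n2^{n+1})$. The remainder is $O(M^{-2}N)$. Therefore

$$\max_{|y|=\rho}|\delta|\ge\epsilon\rho^{n+2}.$$

By Jensen's formula, $\delta$ has at most $CnL$ zeros in $|y|\le2\rho$. Since $P(2\rho),\check P(2\rho)\ge\rho$, we have $y_0\le2\rho$, which proves the first assertion. The second follows from the three circles theorem with center $y_0$ and radii $e^{-\nu}$, $3\rho$, $6\rho$. ∎

## III- ESTIMATES OF THE NUMBER OF LIMIT CYCLES

**Theorem III.1**

*Let $F$ be any real polynomial as in (0.1), let $R>0$, and put $K=\sum|a_j|R^{j-1}$. The number of limit cycles contained in $|x|\le R$, counted with multiplicity, is at most $(2^n(1+K))^{Cn^6}$.*

**Proof.**

We take $R=1$. By Lemma II.3 it remains to count the zeros of $\delta$ in $Y$.

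On each interval of Proposition II.2, let $r(\ell)$ be the largest radius, not exceeding $\nu$, on which $\delta$ extends with $|\delta|\le U$. This function is 1-Lipschitz and at least $e^{-\nu}$. Move from $y_0$ to $y_1$ by steps $r(\ell)/8$, stopping at the end of each interval to change the coordinate. This produces at most $Cn^6L$ points $\ell_i$. Put

$$r_i=r(\ell_i),\qquad D_i=D(\ell_i,r_i/4),\qquad N_i=\log\frac{U}{\max_{D_i}|\delta|}.$$

The discs $D_i$ cover $Y$. By (2.1) and Lemma II.3, $N_0\le\nu$. The factor $\epsilon$ has cancelled, so this bound is uniform near the centers.

Inside one interval, $r_{i+1}\ge7r_i/8$, and so $D_i\subset D(\ell_{i+1},r_{i+1}/2)$. The three circles theorem gives $N_{i+1}\le2N_i$.

At a change of coordinate, the disc $D(\ell_i,e^{-\nu})$ is mapped into $D_{i+1}$. The three circles theorem with radii $e^{-\nu}$, $r_i/4$, $r_i$ gives $N_{i+1}\le\nu N_i$. There are $O(n^4)$ such changes. Hence, for all $i$,

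$$N_i\le\nu^{Cn^4}\,2^{Cn^6L}\le M^{Cn^6}.$$

By Jensen's formula, $\delta$ has at most $CN_i$ zeros in $D_i$. Summing over $i$ gives $M^{Cn^6}$, which is the stated bound. ∎

To count all the cycles we need an explicit radius. In even degree we use the slow divergence integral (cf. [4]). Cycles of large amplitude were studied in [2] without a lower bound on the odd part of $F$.

**Lemma III.2**

*Let $F$ have degree $n\ge3$, and let $m$ be the largest odd index with $a_m\ne0$. Assume $H\ge2$, $|a_j|\le H$ for all $j$, and $|a_n|,|a_m|\ge1/H$. For $R=(nH)^C$, at most one periodic orbit leaves the strip $|x|\le R$, and it is hyperbolic.*

**Proof.**

We may assume $a_n>0$. Put $X=(nH)^{10}$. In this proof $\nu$ denotes $(nH)^{Cn}$, which agrees with its previous meaning for the strip $|x|\le X$.

For $x\ge X$, the function $\mu=|F'|/x$ is increasing and at least 1, and the same holds for $\check F$. Call the part $x\ge X$ of a quarter orbit *slow* if $\lambda=\mu$ and *fast* if $\lambda=-\mu$. On a slow part $\mu v\le1$, because $(\mu v)'<0$ when $\mu v=1$. Consider a periodic orbit through $(0,y)$, $y>0$, with right and left amplitudes $\xi$ and $\check\xi$.

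Let $n$ be odd. The upper left quarter is slow or stays in $|x|\le X$, so $y\le\nu$ by (1.3). Since $F(\xi)\le y$, we get $\xi\le(nH)^C$. The symmetry $(x,y)\mapsto(-x,-y)$ gives the same bound for $\check\xi$.

Let $n$ be even, and let one amplitude exceed $R$. Then $y\ge R^n/(2H)$, and by (1.3) both amplitudes exceed $2X$. The upper quarters are fast and the lower ones are slow.

On a fast part, $v\ge\sqrt{2(t-s)}$ and $\mu/v\le v'/v$. Use the first inequality during the time $\mu(\xi)^{-2}$ and the second afterwards. This gives

$$\int\frac{dt}v\le\int\frac{\mu\,dt}v\le Cn\log\xi.$$

On the upper quarters in $|x|\le X$ we have $v\ge X^2$, so the ordinate varies there by at most 1. Thus $F(\xi)$ and $\check F(\check\xi)$ both equal $y+O(n\log\xi)$.

On a slow part $1/v=v'+\mu$. Integration by parts, with $\mu v\le1$, gives

$$\int\frac{\mu\,dt}v=J_F(\xi)+O(n\log\xi),\qquad J_F(\xi)=\int_X^\xi\frac{F'(x)^2}{x}\,dx.$$

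By the proof of Lemma II.3, applied to the strip $|x|\le X$, the orbit meets the $y$-axis at distance at least $1/\nu$ from the origin. The proof of (1.4) then gives $v\ge1/\nu$ in this strip, so the orbit spends time at most $\nu$ there. The integral of the divergence over a period is therefore

$$J_{\check F}(\check\xi)-J_F(\xi)+O(\nu+n\log\xi).\tag{3.1}$$

For $|\theta|\le1$ put $F_\theta=F_{\rm even}+\theta F_{\rm odd}$, and define $\xi_\theta\ge X$ by $F_\theta(\xi_\theta)=y$. Replacing $\xi,\check\xi$ by $\xi_1,\xi_{-1}$ changes (3.1) by $O(n^2H\xi^{n-2}\log\xi)$. Moreover

$$\frac{d}{d\theta}J_{F_\theta}(\xi_\theta)=2\int_X^{\xi_\theta}\frac{F_\theta'F_{\rm odd}'}{x}\,dx-\frac{F'_\theta(\xi_\theta)F_{\rm odd}(\xi_\theta)}{\xi_\theta}
=na_na_m\xi^{n+m-2}\Big(\frac{m+2-n}{n+m-2}+O\Big(\frac{(nH)^C}{\xi}\Big)\Big).$$

The integer $m+2-n$ is odd, so the main term has modulus at least $\xi^{n-1}/(2H^2)$. If $R$ is a large enough power of $nH$, it dominates all the errors.

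So all periodic orbits leaving the strip are hyperbolic and have the same stability. They are nested, and two consecutive ones would have opposite stability by the Poincaré–Bendixson theorem. Hence there is at most one. ∎

**Theorem III.3**

*Under the assumptions of Lemma III.2, equation (0.1) has at most $(nH)^{Cn^7}$ limit cycles in the whole plane, counted with multiplicity. In particular, for $n\ge3$ and $H\ge2$, this bound holds for every monic $F$ of odd degree with $|a_j|\le H$, and for every $F$ of degree $n$ with integer coefficients $|a_j|\le H$.*

**Proof.**

Take $R$ from Lemma III.2. Then $K\le(nH)^{Cn}$, and Theorem III.1 counts all the cycles except possibly one, which is simple. Both particular classes satisfy the assumptions, unless $F$ is even, in which case there is no limit cycle. ∎
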